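\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Making $3$-manifolds acyclic one piece at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Friedl and Nagel on $3$-manifolds that admit an acyclic unitary representation. An elementary gluing argument treats mixed manifolds and graph manifolds together, and virtual fibering is needed only for hyperbolic Haken manifolds.
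\end{abstract}

\maketitle

\section{Introduction}

A representation $V$ of the fundamental group of a $3$-manifold $N$ \emph{makes $N$ acyclic} if $H_i(N;V)=0$ for every $i$. No representation does this for $S^3$, whereas a surface bundle over the circle is made acyclic by a generic character of the base. For unitary representations the general case was settled by Friedl and Nagel \cite{FN14}.

\begin{theorem}\label{mainthm}
For every $3$-manifold $N\ne S^3$ these two conditions are equivalent:
\begin{enumerate}
\item some unitary representation makes $N$ acyclic;
\item all boundary components of $N$ are tori, and all but at most one of the prime summands of $N$ are rational homology spheres.
\end{enumerate}
If they hold, the representation can be chosen to have finite image.
\end{theorem}

The hard implication is $(2)\Rightarrow(1)$. Friedl and Nagel deduce it from the fact that most prime $3$-manifolds have a fibered finite cover. Besides geometrization, Wise's work on hyperbolic manifolds \cite{Wi21} and Agol's fibering criterion \cite{Ag08}, this takes
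\begin{itemize}
\item Agol's virtual Haken theorem \cite{Ag13} for closed hyperbolic manifolds,
\item the theorem of Przytycki--Wise \cite{PW18} for mixed manifolds, and
\item \cite{Liu13,PW14} or \cite{WY97} for graph manifolds with boundary.
\end{itemize}
Closed graph manifolds need not have a fibered cover. They are treated separately, with results of Nagel \cite{Na14} and Turaev \cite{Tu02}.

Our proof uses neither the three items of this list nor \cite{Na14,Tu02}. The virtual Haken theorem can be dropped because a proper finite cover that is a rational homology sphere already yields an acyclic representation. The remaining results can be dropped because acyclicity, unlike fibering, is easy to glue along tori. Almost every character makes a fibered piece acyclic. One cannot expect characters chosen on adjacent pieces to agree on the torus between them, but we choose \emph{random} characters whose restrictions to that torus have the same distribution. Copies of the pieces can then be matched up to form a finite cover with an acyclic character. Hyperbolic and Seifert fibered pieces play the same role in this argument.

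Two deep inputs remain. The first is geometrization, which is to be expected since Theorem~\ref{mainthm} implies the Poincar\'e conjecture. The second is the theorem of Wise and Agol on hyperbolic Haken manifolds (Theorem~\ref{thm:wise}). We also use Thurston's Dehn surgery theorem and a standard result on assembling covers of JSJ pieces (Theorem~\ref{thm:wz}). Neither of these two involves cube complexes.

The closest precedent for our gluing is Nagel's construction \cite{Na14} of a character on a cover of a graph manifold, block by block; it relies on the product structure of the blocks. Building covers from matching copies of pieces is familiar from Hempel \cite{He87}. The idea of solving matching equations by random colorings appears, in a different setting, in \cite{Ag13}. Our proof of $(1)\Rightarrow(2)$ shortens the Mayer--Vietoris argument of \cite{FN14}, and we treat fibered manifolds and connected sums as that paper does.

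Section~\ref{section:twihom} collects what we need about twisted homology. Section~\ref{section:gluing} contains the gluing argument, and Section~\ref{section:proof} proves the two implications of Theorem~\ref{mainthm}.

\subsection*{Conventions.}
We take $3$-manifolds to be compact, connected and orientable, and covers to be connected unless we say otherwise. \emph{Hyperbolic} includes finite volume, and \emph{fibered} means fibered over $S^1$. Representations are complex, finite-dimensional and non-zero. A representation is \emph{finite} if its image is finite, in which case it is unitary. A \emph{character} is a homomorphism to $\C^*$, and $\mu_m$ is the group of $m$-th roots of unity.

\section{Twisted homology groups}\label{section:twihom}

\subsection{Finite covers}
Let $N'\to N$ be a finite cover and let $V'$ be a representation of $\pi_1(N')$. Shapiro's lemma states that $H_*(N';V')\cong H_*(N;V)$, where $V$ is the induced representation of $\pi_1(N)$.

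\begin{lemma}\label{lem:cover}
A finite representation makes $N$ acyclic in each of the following cases:
\begin{enumerate}
\item a finite representation makes some finite cover of $N$ acyclic;
\item some finite cover of $N$ of degree at least two is a rational homology sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
The first case follows from Shapiro's lemma, since induction from a subgroup of finite index preserves finiteness. In the second case let $N'$ be the cover. The permutation representation on its sheets splits as $\C\oplus V$ with $V\ne0$ finite, and
\[ H_*(N';\C)\cong H_*(N;\C)\oplus H_*(N;V).\]
The left side has dimension two. As $N$ is closed and orientable, $H_*(N;\C)$ has dimension at least two. Hence $H_*(N;V)=0$.
\end{proof}

\subsection{Characters of fibered manifolds}
A \emph{lattice} is a finitely generated free abelian group. For a compact manifold $X$ we write $H(X)$ for the lattice $H_1(X;\Z)/\text{torsion}$. A \emph{line} of a lattice $H$ is a one-dimensional subspace $\ell\subset H\otimes\Q$. We call a character of $H$ \emph{non-trivial on $\ell$} if it is non-trivial on the infinite cyclic group $\ell\cap H$.

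\begin{lemma}\label{lem:fibered}
Let $M$ be a fibered $3$-manifold.
\begin{enumerate}
\item Some character of $H(M)$ of finite order makes $M$ acyclic.
\item There are a finite set $R$ of lines of $H(M)$ and an integer $n\geq1$ with the following property. Every character of $H(M)$ that has finite order coprime to $n$ and is non-trivial on each line in $R$ makes $M$ acyclic.
\end{enumerate}
\end{lemma}

The proof of (2) uses a standard device from the theory of vanishing sums of roots of unity; compare \cite{Ma65}.

\begin{proof}
Let $\Sigma$ be the fiber, $f$ the monodromy and $\phi\colon H(M)\to\Z$ the map induced by the fibration. By the Wang sequence, the character $\chi_0=z^{\phi}$ makes $M$ acyclic provided that neither $z$ nor $z^{-1}$ is an eigenvalue of $f_*$ on $H_*(\Sigma;\C)$. Taking $z$ to be a root of unity proves (1).

Now consider the cellular chain complex of $M$ over $\Z[H(M)]$, with boundary matrices $\partial_i$. In each $\partial_i$ pick a minor of size $\operatorname{rank}\chi_0(\partial_i)$ that does not vanish at $\chi_0$, and let $\Delta\ne0$ be the product of these minors. If $\chi(\Delta)\neq0$, then $\operatorname{rank}\chi(\partial_i)\geq\operatorname{rank}\chi_0(\partial_i)$ for all $i$, so $\chi$ makes $M$ acyclic as well.

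Write $\Delta=\sum_{j=1}^r a_jh_j$ with distinct $h_j\in H(M)$ and non-zero integers $a_j$. Let $R$ consist of the lines through the elements $h_ih_j^{-1}$, $i\neq j$. Each such element is a power $u_{ij}^{d_{ij}}$, $d_{ij}\geq1$, of a primitive element $u_{ij}$. Put $n=r!\prod d_{ij}$.

If $\chi$ is as in (2), of order $m$, then the roots of unity $\omega_j=\chi(h_j)$ are distinct. Suppose that $\chi(\Delta)=\sum_j a_j\omega_j=0$. Each $k\in\{1,\dots,r\}$ is coprime to $m$, so raising the elements of $\mu_m$ to the $k$-th power defines an automorphism of $\Q(\mu_m)$. Therefore $\sum_j a_j\omega_j^k=0$ for $k=1,\dots,r$. The Vandermonde matrix $(\omega_j^k)$ is invertible, so all $a_j$ vanish, a contradiction.
\end{proof}

\section{Gluing characters along tori}\label{section:gluing}

We call a $3$-manifold $M$ with non-empty toroidal boundary \emph{admissible} if
\begin{enumerate}
\item[(a)] $M$ is fibered,
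\item[(b)] $H_1(T;\Q)\to H_1(M;\Q)$ is injective for every boundary torus $T$, and
\item[(c)] different boundary tori have different images in $H_1(M;\Q)$.
\end{enumerate}
An example is $\Sigma\times S^1$, where $\Sigma$ is an orientable surface with at least three boundary circles. When (b) holds we regard $H(T)$ as a sublattice of $H(M)$.

This section is devoted to the following two propositions.

\begin{proposition}\label{prop:glue}
Suppose that cutting a $3$-manifold $N$ along finitely many disjoint tori leaves only admissible pieces. Then a finite cover of $N$ is made acyclic by a character of finite order.
\end{proposition}

\begin{proposition}\label{prop:pieces}
Let $N$ be an irreducible $3$-manifold with empty or incompressible toroidal boundary whose JSJ pieces have non-empty boundary. Then $N$ has a finite cover that is fibered or satisfies the hypothesis of Proposition~\ref{prop:glue}.
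\end{proposition}

\subsection{Random characters}
Fix a finite set $P$ of primes and let $m$ be their product. Given a lattice $H$ and a set $S$ of at most $|P|$ lines of $H$, we define a random character $\chi_{H,S}\colon H\to\mu_m$ in two steps.
\begin{enumerate}
\item Choose an injection $c\colon S\to P$ uniformly at random.
\item Given $c$, choose characters $\chi_p\colon H\to\mu_p$ independently for $p\in P$. If $p=c(\ell)$, choose uniformly among those that are non-trivial on $\ell$. If $p\notin c(S)$, choose uniformly among all of them.
\end{enumerate}
Put $\chi_{H,S}=\prod_{p\in P}\chi_p$. Every outcome is non-trivial on every line in $S$, and all probabilities are rational.

The point of this definition is that a sublattice sees only the lines it contains.

\begin{lemma}\label{lem:restrict}
Let $L\subset H$ be a sublattice and let $S_L$ be the set of lines in $S$ that lie in $L\otimes\Q$. If all primes in $P$ are sufficiently large in terms of $H$, $L$ and $S$, then the restriction of $\chi_{H,S}$ to $L$ has the same distribution as $\chi_{L,S_L}$.
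\end{lemma}

\begin{proof}
Put $L_\ell=L+(\ell\cap H)$ for $\ell\in S$. We require that $H/L$ and the groups $H/L_\ell$ have no $p$-torsion for $p\in P$. Then restriction from $\Hom(H,\mu_p)$ to $\Hom(L,\mu_p)$ or to $\Hom(L_\ell,\mu_p)$ is a surjective homomorphism, so its fibers have equal size.

The injection $c|_{S_L}$ is uniformly distributed. It therefore suffices to fix $c$ and to check that each $\chi_p|_L$ is distributed as step (2) prescribes for $L$ and $c|_{S_L}$. This is clear if $p\notin c(S)$. If $p=c(\ell)$, then $\chi_p|_{L_\ell}$ is uniform among the characters $L_\ell\to\mu_p$ that are non-trivial on $\ell$, and there are two cases.

If $\ell\notin S_L$, then $L_\ell=L\oplus(\ell\cap H)$. The condition concerns only the second summand, so $\chi_p|_L$ is uniform among all characters $L\to\mu_p$.

If $\ell\in S_L$, then $L_\ell/L\cong(\ell\cap H)/(\ell\cap L)$ is finite of order coprime to $p$. So the restriction map $\Hom(L_\ell,\mu_p)\to\Hom(L,\mu_p)$ is a bijection, and $\chi_p$ is non-trivial on $\ell\cap H$ exactly when it is non-trivial on $\ell\cap L$. Thus $\chi_p|_L$ is uniform among the characters that are non-trivial on $\ell$.
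\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
For each piece $M$ choose a finite set $R_M$ of lines of $H(M)$ that contains
\begin{itemize}
\item the lines given by Lemma~\ref{lem:fibered}(2),
\item at least one line of each boundary torus, and
\item every line shared by two different boundary tori of $M$.
\end{itemize}
This is possible because, by (b) and (c), two boundary tori span distinct planes and so share at most one line.

A cutting torus $T$ has two sides, each a boundary torus of some piece. Let $S_T$ be the set of lines of $H(T)$ that, on at least one side, belong to the set $R_M$ of the piece on that side. It is finite and non-empty. Let $S_M$ be the union of $R_M$ and the sets $S_T$, taken over all sides of cutting tori in $\partial M$.

\begin{claim}
If a side of $T$ lies in $\partial M$, then the lines in $S_M$ that lie in this copy of $H(T)\otimes\Q$ are exactly those of $S_T$.
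\end{claim}

Indeed, such a line belongs to $R_M$, or belongs to $S_T$, or was added through another boundary torus of $M$. In the last case it is shared by two boundary tori, so it again belongs to $R_M$. In all cases it lies in $S_T$, which proves the claim.

Choose $P$ with $|P|\geq|S_M|$ for all $M$. Take its primes large enough for Lemma~\ref{lem:restrict} to apply to all the inclusions $H(T)\subset H(M)$, and coprime to the integers $n$ that Lemma~\ref{lem:fibered} attaches to the pieces. Write $\chi_M=\chi_{H(M),S_M}$ and $\chi_T=\chi_{H(T),S_T}$. Every outcome of $\chi_M$ makes $M$ acyclic. Every outcome of $\chi_T$ is non-trivial, and hence makes $T=S^1\times S^1$ acyclic by the K\"unneth formula. By the claim and Lemma~\ref{lem:restrict}, the restriction of $\chi_M$ to a side of $T$ is distributed as $\chi_T$.

Let $k$ be a common denominator of all the probabilities involved. Take $k$ copies of each piece $M$ and label them by characters, using $\chi$ exactly $k\cdot\Pr(\chi_M=\chi)$ times. For each character $\psi$ of $H(T)$, on either side of $T$ exactly $k\cdot\Pr(\chi_T=\psi)$ copies carry a label that restricts to $\psi$. We pair these copies off and glue them along $T$ as in $N$. Doing so for all $T$ and $\psi$ produces a possibly disconnected $k$-sheeted cover of $N$. Let $N'$ be one of its components.

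The labels agree on the tori of $N'$. By the Mayer--Vietoris sequence for $H^1(-;\mu_m)$ they are the restrictions of a single character $\pi_1(N')\to\mu_m$. This character makes all pieces and all cutting tori of $N'$ acyclic. By the Mayer--Vietoris sequence for twisted homology it makes $N'$ acyclic.
\end{proof}

\subsection{Covers with admissible pieces}
We quote two theorems. Recall from \cite{Ag08} that a group $G$ is \emph{RFRS} if there are normal subgroups $G=G_0\supset G_1\supset\cdots$ of finite index and with trivial intersection such that each $G_{i+1}$ contains the kernel of $G_i\to H_1(G_i;\Q)$.

\begin{theorem}[Wise, Agol]\label{thm:wise}
Let $M$ be a hyperbolic $3$-manifold.
\begin{enumerate}
\item If $\partial M\neq\emptyset$ or $b_1(M)>0$, then $M$ has a fibered finite cover.
\item If $\partial M\neq\emptyset$, then $\pi_1(M)$ has an RFRS subgroup of finite index.
\end{enumerate}
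\end{theorem}

These manifolds are Haken. The theorem is the combination of Wise's results in \cite[Chapter~17]{Wi21}, which predate \cite{Ag13}, with \cite[Corollary~2.3 and Theorem~5.1]{Ag08}; see also \cite{AFW15}.

\begin{theorem}[Wilton--Zalesskii]\label{thm:wz}
Let $N$ be an irreducible $3$-manifold with empty or toroidal boundary, and for each JSJ piece $M$ let $M'\to M$ be a finite cover. Then $N$ has a finite cover in which every component of the preimage of each $M$ covers $M'$.
\end{theorem}

This restates the fact that $\pi_1(N)$ induces the full profinite topology on the groups of its pieces. See \cite[Theorem~A]{WZ10}, and \cite[(C.35)]{AFW15} for manifolds with boundary.

Below we use that the kernel of $H_1(\partial M;\Q)\to H_1(M;\Q)$ is isotropic for the intersection form of $\partial M$. If $M$ satisfies (b), we call two different boundary tori \emph{twins} if they have the same image in $H_1(M;\Q)$.

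\begin{lemma}\label{lem:twins}
Let $M$ satisfy \textup{(b)} and let $q\colon M'\to M$ be a finite cover. Then $M'$ satisfies \textup{(b)}. If $T_1',T_2'$ are twins in $M'$, then $q(T_1'),q(T_2')$ are twins in $M$, and they are covered by $T_1',T_2'$ with the same degree. In particular, finite covers of admissible manifolds are admissible.
\end{lemma}

\begin{proof}
A finite cover of tori is an isomorphism on rational homology, so (b) passes to $M'$. Let $T_i=q(T_i')$ and let $d_i$ be the degree of $T_i'\to T_i$. The tori $T_1$ and $T_2$ have the same image in $H_1(M;\Q)$. Identifying tori with their images gives isomorphisms
\[\theta'\colon H_1(T_1';\Q)\to H_1(T_2';\Q),\qquad \theta\colon H_1(T_1;\Q)\to H_1(T_2;\Q)\]
with $q_*\theta'=\theta q_*$. The classes $x-\theta'x$ die in $M'$, so isotropy gives $\theta'x\cdot\theta'y=-x\cdot y$. Likewise $\theta$ multiplies the intersection form by $\varepsilon=-1$ if $T_1\neq T_2$, and by $\varepsilon=1$ if $T_1=T_2$, when it is the identity. On $T_i'$ the map $q_*$ multiplies the form by $d_i$. Hence $-d_2=\varepsilon d_1$, which forces $T_1\neq T_2$ and $d_1=d_2$.
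\end{proof}

\begin{lemma}\label{lem:hyperbolic}
Every hyperbolic $3$-manifold $M$ with non-empty boundary has an admissible finite cover.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:wise} we may assume that $M$ is fibered and that $G=\pi_1(M)$ is RFRS. All further covers are then fibered.

We first arrange (b). Let $T$ be a boundary torus. By isotropy the kernel of $H_1(T;\Q)\to H_1(M;\Q)$ has dimension at most one. Suppose that it is spanned by a non-trivial element $g\in\pi_1(T)\subset G$, and choose $i$ with $g\in G_i\setminus G_{i+1}$. In the regular cover $M_i$ defined by $G_i$, the loop $g$ lifts to a boundary torus $T'$, and this lift is non-zero in $H_1(M_i;\Q)$. The kernel for $T'$ lies in the span of the lift, so it is zero. By regularity the same holds for all tori over $T$. A common cover of the covers so obtained for the various $T$ satisfies (b), and we replace $M$ by it.

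It remains to remove twins.

\begin{claim}
For any two different boundary tori $T_1,T_2$ there is a homomorphism from $\pi_1(M)$ to a finite group under which $\pi_1(T_1)$ and $\pi_1(T_2)$ have images of different orders.
\end{claim}

By the Dehn surgery theorem \cite[Theorem~5.8.2]{Th79}, all but finitely many fillings of $T_2$ are hyperbolic, with the core curve a closed geodesic. The holonomy of such a filling gives a homomorphism $\pi_1(M)\to\PSL(2,\C)$ under which all elements of $\pi_1(T_1)$ have trace $\pm2$, while some $g\in\pi_1(T_2)$ does not. The matrix entries and $(\tr(g)^2-4)^{-1}$ generate a finitely generated ring. Its quotient by a maximal ideal is a finite field $\F$, say of characteristic $p$. An element of $\PSL(2,\F)$ has $p$-power order exactly when its trace is $\pm2$. So the image of $\pi_1(T_1)$ in $\PSL(2,\F)$ is a $p$-group and that of $\pi_1(T_2)$ is not. This proves the claim.

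For each pair of twins $T_1,T_2$ take the regular cover given by the claim. Its tori over $T_1$ and its tori over $T_2$ have different degrees, so by Lemma~\ref{lem:twins} it has no twins lying over this pair. By the same lemma, a common cover of these covers has no twins at all. It is therefore admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pieces}]
By geometrization each JSJ piece is hyperbolic or Seifert fibered. A Seifert fibered piece has non-empty incompressible boundary, so it is finitely covered by $\Sigma\times S^1$, where $\Sigma$ is an orientable surface with boundary other than a disk. Unless $\Sigma$ is an annulus, it has a finite cover with at least three boundary circles. Together with Lemma~\ref{lem:hyperbolic}, this shows that every piece has a finite cover that is admissible or is $T^2\times I$.

Both alternatives pass to further finite covers. So Theorem~\ref{thm:wz} gives a finite cover of $N$ that is cut by tori into admissible pieces and copies of $T^2\times I$. If there is no admissible piece, this cover is a torus bundle or $T^2\times I$, and hence is fibered. Otherwise we absorb the copies of $T^2\times I$ into the admissible pieces as collars.
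\end{proof}

\section{Proof of the main theorem}\label{section:proof}

\subsection{The implication $(1)\Rightarrow(2)$}
Let $V$ be a unitary representation that makes $N$ acyclic. Unitary representations are completely reducible. Hence, for any connected space, $H_0$ and $H^0$ with unitary coefficients are non-zero exactly when the representation has a trivial summand.

In particular, Poincar\'e duality gives $H_3(N,\partial N;V)\cong H^0(N;V)=0$. Since also $H_2(N;V)=0$, we obtain $H_2(\partial N;V)=0$, so no boundary component is a sphere. Acyclicity gives $\chi(N)\cdot\dim V=0$, and thus $\chi(\partial N)=2\chi(N)=0$. It follows that all boundary components are tori.

A $3$-manifold with empty or toroidal boundary has Euler characteristic zero, so it is a rational homology sphere as soon as $b_1=0$. If two prime summands of $N$ were not rational homology spheres, we could therefore write $N=X_1\cup_{S^2}X_2$ with $b_1(X_1)>0$ and $b_1(X_2)>0$. The Mayer--Vietoris sequence gives
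\[ H_1(X_1;V)=H_1(X_2;V)=0\quad\text{and}\quad H_0(X_1;V)\oplus H_0(X_2;V)\cong V\neq0.\]
So for some $i$ the restriction of $V$ to $\pi_1(X_i)$ has a trivial summand. Then $H_1(X_i;\C)$ is a summand of $H_1(X_i;V)=0$, a contradiction. \qed

\subsection{The implication $(2)\Rightarrow(1)$}
We construct a finite representation, beginning with the prime case.

\begin{proposition}\label{prop:prime}
Every prime $3$-manifold $N\neq S^3$ with empty or toroidal boundary is made acyclic by a finite representation.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cover}(1) we may pass to finite covers. By Lemma~\ref{lem:fibered}(1) we are done whenever one of them is fibered. This disposes of $S^1\times S^2$ and $S^1\times D^2$, so we may assume that $N$ is irreducible with empty or incompressible boundary. If its JSJ pieces have boundary, Propositions~\ref{prop:pieces} and~\ref{prop:glue} apply. Otherwise, by geometrization, $N$ is closed and is hyperbolic or Seifert fibered.

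Suppose that $N$ is closed and hyperbolic. Its fundamental group is finitely generated and linear, hence residually finite, so there is a finite cover $N'$ of degree at least two. If $b_1(N')=0$, then Lemma~\ref{lem:cover}(2) applies. If $b_1(N')>0$, then $N'$ has a fibered finite cover by Theorem~\ref{thm:wise}.

Suppose that $N$ is closed and Seifert fibered. Then it is finitely covered by $S^3$, by $S^1\times S^2$, or by a circle bundle $E$ over an orientable surface of genus $g\geq1$; see \cite{Sc83}. In the first case Lemma~\ref{lem:cover}(2) applies, and in the second the cover is fibered. In the third case
\[\pi_1(E)=\Big\langle a_1,b_1,\dots,a_g,b_g,h \ \Big|\ h\text{ central},\ \prod_{i=1}^g[a_i,b_i]=h^e\Big\rangle,\]
where $h$ is the circle fiber and $e$ is the Euler number. We map this group to the quaternion group $\{\pm1,\pm\mathbf{i},\pm\mathbf{j},\pm\mathbf{k}\}\subset\operatorname{SU}(2)$ by sending $h\mapsto-1$, $a_1\mapsto\mathbf{i}$, $b_1\mapsto\mathbf{j}^e$ and the other generators to $1$. Since $h$ acts as $-1$, the circle fiber is acyclic. By the Serre spectral sequence so is $E$.
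\end{proof}

Finally, let $N\neq S^3$ satisfy (2). Then $N$ arises from a prime manifold $N_1\neq S^3$ with empty or toroidal boundary by replacing a ball $B$ with a rational homology ball $Q$. Let $f\colon N\to N_1$ be a map that sends $Q$ into $B$ and is the identity elsewhere. Let $V$ be the representation that Proposition~\ref{prop:prime} provides for $N_1$, and pull it back along $f$. It remains finite, and it is trivial over $Q$, so $H_*(Q;V)\to H_*(B;V)$ is an isomorphism. By excision, so is $H_*(N,Q;V)\to H_*(N_1,B;V)$. The five lemma now gives $H_*(N;V)\cong H_*(N_1;V)=0$, and Theorem~\ref{mainthm} is proved. \qed

\end{document}
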